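\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{dist}{Distribution}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\kl}[2]{\mathbb{D}(#1\,\|\,#2)}
\newcommand{\tv}[2]{\|#1-#2\|}
\newcommand{\mst}{\mathbf{MST}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Tight Pass--Space Tradeoffs for MST in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Kol, and Zhang showed that a $p$-pass dynamic streaming algorithm for the minimum spanning tree (MST) problem needs $\tilde\Omega(n^{1+1/(2p-1)})$ space. Random sampling solves the problem in $p$ passes and $O(n^{1+1/p}\log n)$ bits, which leaves a polynomial gap for each constant $p\ge2$.

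We close this gap. For every $p$, deciding whether the MST weight reaches a given threshold takes $\Omega(n^{1+1/p}/p^4)$ bits, even when the weights are $O(n)$ and all insertions precede all deletions.

For constant $p$ we also determine the logarithmic factor. If the final graph has at most $m$ edges, where $n^{1+\eps}\le m\le n^{2-\eps}$, the space complexity is $\Theta(n(m/n)^{1/p}\log n)$ bits. If parallel edges may be present temporarily, this extends to $m=n^2$ and gives $\Theta(n^{1+1/p}\log n)$.

The proofs use no XOR lemma. They rely on tree pointer chasing with one party per level, on pointers protected by set disjointness, and on a gadget that conceals the threshold until the last pass.
\end{abstract}

\section{Introduction}

A \textbf{dynamic graph stream} is a sequence of insertions and deletions of weighted edges on $n$ vertices, where each deletion states the weight of the edge it removes. An algorithm reads the sequence $p$ times with limited memory and then answers a question about the final graph.

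Without deletions, one pass and $O(n\log n)$ bits suffice to find a minimum spanning tree (MST)~\cite{FKMSZ05}. With deletions, Ahn, Guha, and McGregor~\cite{AGM12} gave a $p$-pass algorithm with $n^{1+O(1/p)}$ space. Assadi, Kol, and Zhang~\cite{AKZ23} (henceforth, AKZ) proved that a tradeoff of this shape is necessary. For $p=o(\log n/\log\log n)$, they showed that comparing the MST weight with a threshold takes
\[
\Omega\left(\frac{n^{1+\frac{1}{2p-1}}}{p^5\log^3 n}\right)
\]
bits. To our knowledge this is the best previous lower bound. It determines the order of the number of passes needed for near-linear space, but it does not determine the space needed for any given $p\ge2$. For two passes it gives about $n^{4/3}$, while sampling uses about $n^{3/2}$.

\subsection{Our Contributions}

Our first result gives the exact exponent for every number of passes.

\begin{result}\label{res:exp}
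For every $p\ge1$, deciding in $p$ passes whether the MST weight is at least a given threshold requires $\Omega(n^{1+1/p}/p^4)$ bits. This holds for streams of length $O(n^2)$, with weights $O(n)$, in which all insertions come first. An MST can be found in $p$ passes with $O(n^{1+1/p}\log n)$ bits.
\end{result}

The upper bound is a direct use of the sampling lemma of Karger, Klein, and Tarjan~\cite{KKT95}, in the style of filtering~\cite{LMSV11}. We include it to fix the target and claim no novelty for it.

For constant $p$, the two bounds differ by a factor of $\log n$, the cost of writing down one edge. Our second result shows that this cost has to be paid.

\begin{result}\label{res:log}
Fix $p\ge1$ and $\eps>0$, and let the final graph have at most $m\ge n^{1+\eps}$ edges. For polynomial weights, the $p$-pass space complexity of both the decision and the search problem is
\[
\Theta\big(n\,(m/n)^{1/p}\log n\big)
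\]
whenever $m\le n^{2-\eps}$. If parallel edges may be present temporarily, the same holds for all $m\le n^2$.
\end{result}

Linear sketches are indifferent to temporary parallel edges, so they need $\Omega(n^{1+1/p}\log n)$ bits on dense graphs even with $p$ rounds of adaptivity.

Two gaps remain. For dense graphs that must be simple at all times, we prove only $\Omega(n^{1+1/p}(\log n)^{1/p})$ for constant $p$, which is a factor $(\log n)^{1-1/p}$ below the algorithm. For growing $p$, our bounds differ by $O(p^4\log n)$.

\paragraph{Our techniques.} We keep two ideas from AKZ: the graph is a sum of $\Theta(n)$ minimum-finding problems, and each of these encodes pointer chasing on a tree. For a single such problem, the exponent $1/p$ is due to Guha and McGregor~\cite{GM08}, who proved it for the minimum missing element (see~\cite{CCTW26} for the turnstile form). Tree pointer chasing with one party per level appears in~\cite{CCM08}. Versions with many outputs are analyzed in~\cite{AKNS24,LNNS26}.

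Our setting has two additional difficulties. A party that deletes edges must know them, so the inputs are correlated. Also, the algorithm outputs only one bit about the sum of all the answers. The main ingredients are as follows.
\begin{description}
\item[Conditioning on the sum.] We condition the input on its MST weight and charge the resulting $O(\log n)$ bits of divergence to $\Theta(n)$ copies. This accounting is familiar from direct product theorems~\cite{Raz98,JPY12}. It replaces the majority and XOR lemmas of AKZ.
\item[Expensive pointers.] We build a pointer with $K$ possible values such that learning anything about it costs $\Omega(K)$ bits. Its analysis follows the information-theoretic lower bounds for set disjointness~\cite{Raz92,BJKS04}.
\item[Locking the threshold.] The hard instances for $p-1$ passes can conceal a number from a $p$-pass algorithm until its last pass, much like a time-lock puzzle~\cite{RSW96}. This lets us handle the decision problem without losing a logarithmic factor.
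\end{description}

Section~\ref{sec:overview} outlines the arguments. Sections~\ref{sec:exp} and~\ref{sec:log} prove the two lower bounds, and Appendix~\ref{sec:upper} gives the algorithm.

\section{Preliminaries}

\paragraph{Notation.} Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. For a string $y$, we write $y_{<i}$ for its first $i-1$ symbols. Total variation distance is $\tv{P}{Q}$, KL-divergence is $\kl{P}{Q}$, and mutual information is $\I$. Appendix~\ref{sec:info} lists the facts we use about them.

\paragraph{Dynamic graph streaming.} A stream is \emph{simple} if the graph is simple at all times; this is the model of AKZ. In a \emph{multigraph stream}, edges with the same endpoints and different weights may coexist, but the final graph is simple. Weights are positive integers. Space is the number of bits kept between updates, and our lower bounds allow a free read-only random string. The problem $\mst_n$ asks whether the MST weight of the final graph is at least a threshold that is known in advance.

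Our instances are \emph{hub graphs}, as in AKZ. There are $h$ \emph{hubs} joined by a path of weight-$1$ edges, and $k$ \emph{copy vertices} adjacent only to hubs. The MST weight is $h-1$ plus the sum, over the copy vertices, of the lightest incident edge. The first party inserts the path. Unused vertices are attached by weight-$1$ edges, which shifts the threshold by a known amount.

\paragraph{Communication model.} The stream is cut into consecutive blocks, one per party, and the updates in each block are listed in a fixed order. In each of $p$ \emph{rounds}, the parties speak once each, in stream order. A message is a string of $S$ bits, determined by the speaker's block and all earlier messages. The \emph{transcript} is the sequence of all messages.

Once its random string is fixed, a $p$-pass algorithm with space $S$ is such a protocol, and its answer is a function of the transcript. Our input distributions do not depend on the protocol, so it suffices to consider deterministic protocols.

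We will use the following form of the cut-and-paste property (cf.~\cite{BJKS04}).

\begin{lemma}\label{lem:cut}
Let $U$ be a random variable with a fixed law, and let $G_1,\dots,G_c$ be disjoint sets of parties. Given $U$, the blocks are drawn independently. For $x\in\{0,1\}^c$, the parties in $G_h$ use a default conditional law if $x_h=0$ and an alternative one if $x_h=1$. The laws of all other parties are fixed. Let $Q_x$ be the law of $(U,\Pi)$, where $\Pi$ is a prefix of the transcript of fixed length. Then:
\begin{enumerate}
\item $\tv{Q_x}{Q_0}\le\sum_{h:x_h=1}\tv{Q_{e_h}}{Q_0}$, where $e_h$ is the $h$-th unit vector;
\item $\tv{Q_x}{Q_0}$ does not change if $\Pi$ is extended by messages of parties outside $\bigcup_hG_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $U$, the probability of a prefix is the product, over the parties, of the probability that the party's block is consistent with it. So on the support of $Q_0$ we have $Q_x/Q_0=\prod_{h:x_h=1}q_h$, where $q_h=Q_{e_h}/Q_0$. Now use $\tv{Q_x}{Q_0}=\E_{Q_0}(1-Q_x/Q_0)_+$. The first item follows from $(1-\prod q_h)_+\le\sum(1-q_h)_+$. The second holds because the added messages do not change any $q_h$.
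\end{proof}

\section{Technical Overview}\label{sec:overview}

\subsection{The Exponent}

AKZ simulate $p$ passes by $2p-1$ messages between two parties. Each message can descend one level of a tree, so their trees have depth $2p-1$. We give each level its own party and let the parties speak from the leaves upward. A whole pass then descends only one level, so depth $p$ and arity $w\approx n^{1/p}$ suffice.

A party deletes everything to the left of its pointers, and therefore knows those subtrees. We never ask for the inputs to be independent. To study one level, we reveal everything except the labels of that level at, and to the right of, the correct paths. Only one party sees these labels. There are about $kw$ of them, so a typical one is barely affected by $o(kw)$ bits. Since the pointer above is still nearly uniform, the label on the path is a typical one.

\subsection{The Logarithmic Factor}

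Ordinary pointers do not yield an extra factor of $\log n$. With $cw$ bits per copy, a party can announce $c$ bits of each of the $w$ candidate pointers, and this shrinks the next search by a factor of $2^c$.

We use instead the $K+1$ points visited by a binary search of depth $K=\Theta(\log n)$. (Binary search plays a similar role in attacks on sampling~\cite{BY20}.) One party knows the search path, and another knows which points are nonempty. A point where the search turns right is smaller than all later points. If exactly one such point is nonempty, it holds the minimum, and finding it is a set disjointness problem of size $K$.

Below each point we place an ordinary pointer of arity $w$. The number of surviving edges then grows by a factor of about $Kw$ per level. Each pass, however, faces $Kw$ candidate disjointness problems per copy and must spend $\Omega(K)$ bits on each. The price is that edges must first be inserted for all $2^{K+1}-1$ possible points. This is why we need a sparse final graph or temporary parallel edges.

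\subsection{The Decision Version}

A useful threshold must be very close to the MST weight, so it depends on the input. For Result~\ref{res:exp} we fix the weight and condition on it. For Result~\ref{res:log} we append a separate graph whose MST weight is a constant minus the threshold. That graph is built from hard instances for $p-1$ passes. Opening it early would take about $n(m/n)^{1/(p-1)}$ bits, polynomially more than the algorithm has.

\section{A Lower Bound with the Optimal Exponent}\label{sec:exp}

\begin{theorem}\label{thm:exp}
For all $p\ge1$, any $p$-pass algorithm that solves $\mst_n$ with probability $2/3$ uses $\Omega(n^{1+1/p}/p^4)$ bits. This holds for simple streams of length $O(n^2)$ with weights $O(n)$ in which all insertions precede all deletions.
\end{theorem}

\subsection{Tree Pointer Chasing by Deletions}

\begin{definition}\label{def:tree}
Let $w^p\le k$. An instance consists of $k$ \emph{copies} of the complete $w$-ary tree of depth $p$. The \emph{label} of an internal node is a pointer in $[w]$ to one of its children, and the label of a leaf is a bit. The \emph{path} of a copy follows the pointers from the root.

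There are $w^p$ hubs and parties $P_p,P_{p-1},\dots,P_0$, in this order.
\begin{enumerate}
\item For each copy $j$ and each $\ell\in[w^p]$, party $P_p$ inserts an edge from copy vertex $j$ to hub $\ell$. Its weight is $2\ell+z$, where $z$ is the bit of the $\ell$-th leaf from the left in copy $j$.
\item For $a<p$ and each node of depth $a$, party $P_a$ deletes all remaining edges below the children that lie strictly to the left of the node's pointer.
\end{enumerate}
\end{definition}

The leftmost surviving leaf of a copy is the end of its path. If that leaf has number $\ell_j$ and bit $z_j$ in copy $j$, the MST weight is $w^p-1+V$, where $V=\sum_j(2\ell_j+z_j)$.

\begin{dist}\label{dist:tree}
Let $\mu$ be the uniform distribution on all labels, and let $v$ be a most likely value of $V$ under $\mu$. Let $\nu$ be $\mu$ conditioned on $V=v$.

Draw the labels from $\nu$ and an independent uniform $j\in[k]$, and condition on $z_j$ taking its more likely value. Consider the resulting stream, and the stream obtained by flipping $z_j$. Their MST weights are two fixed consecutive integers $\tau$ and $\tau+1$. Let $\cD_b$ be the law of the one with weight $\tau+b$.
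\end{dist}

\begin{lemma}\label{lem:tree}
For any $p$-round protocol with $S$-bit messages, the laws of the transcript under $\cD_0$ and $\cD_1$ are at distance $O(p\eta)$, where
\[
\eta=\Big(\frac{pS+k}{kw}\Big)^{1/3}
\]
and the implied constant is absolute.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:exp}}

Take $k=\lfloor n/2\rfloor$ and $w=\lfloor k^{1/p}\rfloor=\Theta(n^{1/p})$, with threshold $\tau+1$. A correct algorithm distinguishes $\cD_0$ from $\cD_1$ with advantage $1/3$. By Lemma~\ref{lem:tree}, $pS+k=\Omega(kw/p^3)$. If $w\ge Cp^3$ for a large constant $C$, this gives $S=\Omega(kw/p^4)$.

Otherwise the claimed bound is $O(n/p)$, and it follows from set disjointness, which needs $\Omega(n)$ bits of randomized communication on a universe of size $n-3$~\cite{KS92,Raz92}. Use three hubs, and join every copy vertex to the third by an edge of weight $2$. Alice joins each $j\notin A$ to the first hub, and Bob joins each $j\notin B$ to the second, by edges of weight $1$. The MST weight is $n-1+|A\cap B|$, so $(2p-1)S=\Omega(n)$.\qed

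\subsection{Proof of Lemma~\ref{lem:tree}}

Assume $\eta\le1$. Expectations are over labels drawn from $\nu$ and, where $j$ is not a summation index, over a uniform $j\in[k]$. Since $V$ takes at most $2kw^p\le2k^2$ values, $\kl{\nu}{\mu}\le\kappa:=\log(2k^2)$. Since $\eta^3\ge1/w\ge1/k$, we have $\sqrt{\kappa/k}=O(\eta)$.

Let $\Pi_0$ be empty. For $a\in[p]$, let $\Pi_a$ be the transcript up to and including the message of $P_a$ in round $a$.

\paragraph{Positions.} Fix a depth $a\in[p]$. \emph{Position} $(j,u)$ is the $u$-th child of the path node of depth $a-1$ in copy $j$. Let $X_{j,u}$ be its label, and let $t_j$ be the pointer of its parent. For $a=0$, the only position in copy $j$ is the root, written $(j,1)$, and $t_j=1$.

For $a<p$, call $(j,u)$ \emph{free} if $u\ge t_j$. For $a=p$, call it free if $u>t_j$. Order the copies increasingly if $a$ is odd and \emph{decreasingly} if $a$ is even. Within a copy, order positions by $u$. Define
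\[
H_{j,u}=\{(j,u'):u'\ge u\}\cup\{\text{free positions of the copies after $j$}\}.
\]
Let $R_{j,u}$ consist of all labels, at all depths, outside $H_{j,u}$, and put $W^a_j=R_{j,t_j}$.

When $u\ge t_j$, the labels in $H_{j,u}$ affect only the block of $P_a$. Indeed, earlier parties use only deeper labels, and later parties delete nothing below these positions.

For \emph{every} position $(j,u)$, define a distribution $\lambda_{j,u}$ as follows. Keep the labels outside $H_{j,u}$. Choose the labels in $H_{j,u}$ uniformly among those that make $P_a$ send the messages it sends in $\Pi_a$, given the earlier messages in $\Pi_a$. Then $\lambda_{j,u}$ is the law of the label at $(j,u)$. Set $\phi_j(u)=\tv{\lambda_{j,u}}{\unif}$. By the previous paragraph,
\begin{equation}\label{eq:lambda}
\lambda_{j,u}=\mu(X_{j,u}\mid R_{j,u},\Pi_a)\qquad\text{whenever }u\ge t_j.
\end{equation}
Finally, let $\nu_{j,u}=\nu(X_{j,u}\mid R_{j,u},\Pi_a)$, and for $a<p$ let
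\[
\delta_a=\E\,\tv{\nu_{j,t_j}}{\unif}.
\]
Thus $\delta_a$ measures how far the path's pointer at depth $a$ is from uniform, given $(W_j^a,\Pi_a)$.

\begin{claim}\label{clm:chain}
At every depth $a$, with sums taken over the free positions,
\[
\E\sum\kl{\nu_{j,u}}{\lambda_{j,u}}\le\kappa
\qquad\text{and}\qquad
\E\sum\kl{\nu_{j,u}}{\unif}\le\kappa+pS.
\]
Consequently $\E\sum\phi_j(u)^2\le2\kappa+pS$.
\end{claim}
\begin{proof}
Let $X$ be the labels at the free positions, and let $R$ be all other labels. Then $R$ determines the free positions. For a free $(j,u)$, the variable $R_{j,u}$ consists of $R$ and the earlier entries of $X$.

By~\eqref{eq:lambda} and the chain rule, the first expectation equals
\[
\E\,\kl{\nu(X\mid R,\Pi_a)}{\mu(X\mid R,\Pi_a)}\le\kl\nu\mu\le\kappa.
\]
The second equals $\E\,\kl{\nu(X\mid R)}{\unif}+\I_\nu(X;\Pi_a\mid R)$. The first term is at most $\kappa$. Given $R$, the prefix $\Pi_a$ is determined by the messages of $P_a$, so the second term is at most $pS$.

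By the triangle inequality and Pinsker's inequality, $\phi_j(u)^2\le\kl{\nu_{j,u}}{\lambda_{j,u}}+\kl{\nu_{j,u}}{\unif}$. This gives the last assertion.
\end{proof}

\begin{claim}\label{clm:level}
At every depth $a\in[p]$, we have $\E\,\phi_j(t_j)\le\delta_{a-1}+O(\eta)$.
\end{claim}
\begin{proof}
We first show that $(j,W_j^{a-1},\Pi_{a-1})$ determines the whole function $\phi_j:[w]\to[0,1]$ at depth $a$.
\begin{itemize}
\item It determines $\Pi_a$. Party $P_{a-1}$ does not speak between the ends of $\Pi_{a-1}$ and $\Pi_a$, and $W_j^{a-1}$ determines all other blocks.
\item It contains all labels of depth at least $a$, and the block of $P_a$ depends only on these.
\item It locates every $H_{j,u}$. This requires the pointers above depth $a-1$, and the pointers $t_{j'}$ of the copies $j'$ after $j$. Those copies come \emph{before} $j$ in the order used at depth $a-1$, so $W_j^{a-1}$ contains all their labels.
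\end{itemize}

Put $\Lambda=\eta^2w\ge1$ and $T_j(u)=\sum_{u'>u}\phi_j(u')^2$. Let $\psi_j(u)=\phi_j(u)$ if $T_j(u)\le\Lambda$, and $\psi_j(u)=0$ otherwise. Considering the smallest $u$ with $T_j(u)\le\Lambda$ shows that $\sum_u\psi_j(u)^2\le\Lambda+1$. By Cauchy--Schwarz, the average of $\psi_j$ over $[w]$ is at most $\sqrt2\,\eta$.

The function $\psi_j$ takes values in $[0,1]$ and is determined by $(j,W_j^{a-1},\Pi_{a-1})$. Given these variables, $t_j$ is at expected distance $\delta_{a-1}$ from uniform. Hence
\[
\E\,\psi_j(t_j)\le\delta_{a-1}+\sqrt2\,\eta.
\]
All positions counted in $T_j(t_j)$ are free. So Claim~\ref{clm:chain} and Markov's inequality give
\[
\Pr[T_j(t_j)>\Lambda]\le\frac{2\kappa+pS}{k\Lambda}=O(\eta).
\]
Adding the two bounds proves the claim.
\end{proof}

For $a<p$, the positions $(j,t_j)$ are free. Claim~\ref{clm:chain} and Pinsker's inequality therefore give $\E\tv{\nu_{j,t_j}}{\lambda_{j,t_j}}\le\sqrt{\kappa/k}=O(\eta)$. At depth $0$, each $\lambda_{j,1}$ is uniform, so $\delta_0=O(\eta)$. For $1\le a<p$, Claim~\ref{clm:level} gives $\delta_a\le\delta_{a-1}+O(\eta)$. One more application shows that, at depth $p$,
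\begin{equation}\label{eq:leaf}
\E\,\phi_j(t_j)=O(p\eta).
\end{equation}

It remains to flip $z_j$. Fix $j$, $W_j^p$, and $z_j$. These determine $V$, because the path bits of the other copies are not free at depth $p$. So the remaining bits are uniform under $\nu$.

Let $f_z$ be the law of $\Pi_p$ when the remaining bits are uniform and the path bit of copy $j$ is $z$. By~\eqref{eq:lambda}, $\lambda_{j,t_j}(z)=f_z(\Pi_p)/(f_0(\Pi_p)+f_1(\Pi_p))$. Writing $\phi=\phi_j(t_j)$, we obtain
\[
\tv{f_{z_j}}{f_{1-z_j}}
=\E_{f_{z_j}}\Big(1-\frac{f_{1-z_j}}{f_{z_j}}\Big)_+
\le\E_{f_{z_j}}\frac{2\phi}{1/2+\phi}\le4\,\E_{f_{z_j}}\phi.
\]
The rest of the transcript is a function of $(W_j^p,\Pi_p)$, since $P_p$ does not speak again. By~\eqref{eq:leaf}, the average distance between the two transcript laws is $O(p\eta)$. Distribution~\ref{dist:tree} conditions on an event of probability at least $1/2$, which at most doubles this average.\qed

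\section{A Lower Bound with the Optimal Logarithmic Factor}\label{sec:log}

In this section $p$ and $\eps\in(0,1/2]$ are constants, and implied constants may depend on them.

\begin{theorem}\label{thm:log}
Consider $p$-pass algorithms that solve $\mst_n$ with probability $2/3$ on streams of length $O(n^3)$ with weights $O(n^4)$.
\begin{enumerate}
\item[(a)] For $n^{1+\eps}\le m\le n^{2-\eps}$, simple streams with at most $m$ final edges require $\Omega(n(m/n)^{1/p}\log n)$ bits.
\item[(b)] For $n^{1+\eps}\le m\le n^2$, multigraph streams with at most $m$ final edges require $\Omega(n(m/n)^{1/p}\log n)$ bits.
\item[(c)] Simple streams require $\Omega(n(n\log n)^{1/p})$ bits.
\end{enumerate}
\end{theorem}

\subsection{Spine Gadgets}

Fix positive integers $k$, $K_0,\dots,K_p$, and $w_0,\dots,w_{p-1}$, and put
\[
N=k\cdot\min_{r\in[p]}K_{r-1}w_{r-1}K_r.
\]

\begin{definition}
A \emph{gadget} of level $r\in\{0,\dots,p\}$ has a \emph{spine} $y\in\{0,1\}^{K_r}$. Gadgets of level $p$ are \emph{terminal} and have nothing else.

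A gadget of level $r<p$ also has a \emph{cell} for every binary string $u$ of length at most $K_r$. Cell $u$ has a \emph{cutoff} $t_u\in[w_r]\cup\{\infty\}$ and $w_r$ \emph{children}, which are gadgets of level $r+1$. Cells are ordered by the binary fractions $0.u1$. The \emph{spine cells} are the prefixes of $y$, and $y$ itself is the \emph{last} spine cell.

For $i\in[K_r]$, the $i$-th \emph{step} of a gadget is the pair $(t_{y_{<i}},y_i)$, and its cell is $y_{<i}$. It is a \emph{left} step if $y_i=0$. The steps of a terminal gadget are the pairs $(\infty,y_i)$.
\end{definition}

The cell of a left step is larger than all later spine cells. The cell of any other step is smaller than all of them.

An instance consists of $k$ \emph{copies}, each a gadget of level $0$. Its \emph{labels} are all the spines and cutoffs. A terminal gadget has an \emph{address} $(u_0,s_0,\dots,u_{p-1},s_{p-1})$, listing the cells and children that lead to it. It corresponds to an edge at its copy vertex. The weight of this edge is the lexicographic rank of the pair (address, spine) among all possible such pairs. Let $W$ be the largest possible weight.

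In the \emph{simple version} there is one hub per address. In the \emph{multigraph version}, the hub of an address is $(|u_0|,s_0,\dots,|u_{p-1}|,s_{p-1})$. The parties are
\[
B_p,\ A_{p-1},\ B_{p-1},\ \dots,\ A_0,\ B_0,
\]
in this order, and they act as follows.
\begin{enumerate}
\item $B_p$ inserts all edges.
\item For every cell $u$ of every level-$r$ gadget, $A_r$ deletes the remaining edges below the children $s<t_u$.
\item For $r<p$ and every level-$r$ gadget, $B_r$ deletes the remaining edges below the cells that are not spine cells.
\end{enumerate}
A gadget has one spine cell of each length. So the final graph is simple in both versions, and each copy keeps at most $\prod_{r<p}(K_r+1)w_r$ edges.

\begin{dist}
A \emph{null} terminal gadget has a uniform spine. In a null gadget of level $r<p$, the children are independent null gadgets and the cutoffs are independent. Cells of length $K_r$ have cutoff $1$. Every other cutoff is $\infty$ with probability $1/2$, is $1$ with probability $1/4$, and is a uniform element of $[w_r]$ with probability $1/4$. The spine is generated bit by bit: $y_i$ is uniform if $t_{y_{<i}}=\infty$, and $y_i=0$ otherwise.

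To \emph{plant} $(t,b)$ at step $i$, generate the first $i-1$ spine bits, overwrite the cutoff of $y_{<i}$ by $t$, set $y_i=b$, and continue the spine by the null rule.
\end{dist}

The steps of a null gadget are i.i.d. Planting a step that has positive probability is the same as conditioning on it. Given the spine, the cutoffs are independent. The cutoff at a left step of a nonterminal gadget then has a law $\rho$ satisfying
\begin{equation}\label{eq:rho}
\rho(\infty)\ge\tfrac13,\qquad\rho(1)\ge\tfrac13,\qquad\rho(t)\ge\tfrac1{3w_r}\quad\text{for all }t\in[w_r].
\end{equation}

Last spine cells have cutoff $1$. By induction, every gadget therefore keeps at least one edge, unless it is deleted from a higher level. The ordering of the cells gives the following.

\begin{fact}\label{fact:min}
In a null nonterminal gadget, the lightest remaining edge lies below the last spine cell. If $(s,1)$ with $s\in[w_r]$ is planted at some step, the lightest remaining edge lies below child $s$ of the cell of that step.
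\end{fact}

The theorem follows from two lemmas. The first is a lower bound for parties who are not told the threshold.

\begin{lemma}\label{lem:spine}
There are a random variable $U$, a positive integer $\theta(U)$ that is at most $kW$ plus the number of hubs, and, for each $b\in\{0,1\}$, a conditional law of the stream given $U$, with these properties.
\begin{enumerate}
\item Given $U$, the blocks are independent, and only the law of the block of $B_p$ depends on $b$.
\item The MST weight is at least $\theta(U)$ if and only if $b=1$.
\item For any $p$-round protocol with $S$-bit messages and transcript $\Pi$, the two laws of $(U,\Pi)$ are at distance $O(\sqrt{S/N})$.
\end{enumerate}
\end{lemma}

The second lemma conceals the threshold.

\begin{lemma}\label{lem:lock}
Let $n^\eps\le d\le n$ and $S=O(nd^{1/p}\log n)$. There are an integer $C$ and distributions $\cL_\theta$, for $\theta\in\{0,\dots,n^3\}$, over simple streams with these properties.
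\begin{enumerate}
\item The streams use a fixed set of at most $n/4$ vertices, and have length $O(n^2)$ and weights $O(n^4)$. The final graph is connected, has at most $nd/4$ edges, and has MST weight $C-\theta$.
\item Let a deterministic algorithm with space $S$ read the stream $p-1$ times, with arbitrary fixed transformations of its state between readings. The sequence of its states at the ends of the readings has laws under $\cL_\theta$ and $\cL_0$ that are at distance $o(1)$, uniformly in $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p=1$, use one edge of weight $n^3+1-\theta$. For $p\ge2$, put
\[
L=\lceil3\log n\rceil+1,\qquad k'=\lfloor n/(8L)\rfloor,\qquad w'=\lfloor\min(k',d)^{1/(p-1)}\rfloor.
\]
Let $\cD_0,\cD_1$, and $\tau$ be as in Distribution~\ref{dist:tree}, with parameters $k'$, $w'$, and $p-1$.

Write $\theta=\sum_{h=0}^{L-1}\theta_h2^h$ in binary. Concatenate $L$ independent streams on disjoint vertex sets. The $h$-th is drawn from $\cD_{1-\theta_h}$ and has all its weights multiplied by $2^h$. Join these components by $L-1$ bridges of weight $1$. The MST weight is $L-1+\sum_h2^h(\tau+1-\theta_h)=C-\theta$, and the size bounds follow from the choice of parameters.

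For the second item, change one bit of $\theta$ at a time. After fixing the other components, the algorithm is a $(p-1)$-round protocol on the changed component, and its transcript determines the states in question. Since $d\ge n^\eps$,
\[
\frac{pS+k'}{k'w'}=O\big(d^{\frac1p-\frac1{p-1}}\log^3n\big)=n^{-\Omega(1)}.
\]
By Lemma~\ref{lem:tree}, each of the at most $L$ changes costs distance $n^{-\Omega(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}

Let $k=\lfloor n/4\rfloor$, and let $c>0$ be a small enough constant.

For parts (a) and (b), put $d=m/n$, and at all levels take
\[
K_r=K=\lfloor(\eps/p)\log n\rfloor,\qquad w_r=w=\lfloor(cd)^{1/p}/(K+1)\rfloor.
\]
Then $N=kK^2w=\Theta(nd^{1/p}\log n)$, and each copy keeps at most $cd$ edges. The number of addresses is at most $(2^{K+1}w)^p\le2^pn^\eps cd$. In part (a) this is at most $n/4$, and we use the simple version. In part (b) we use the multigraph version, which has at most $cd\le n/4$ hubs.

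For part (c), put $d=n$ and $x=\lfloor c(n\log n)^{1/p}\rfloor$. Take $K_0=\dots=K_{p-1}=1$ and $K_p=\lfloor\log n\rfloor$. Take $w_r=x$ for $r\le p-2$, and $w_{p-1}=\lfloor x/K_p\rfloor$. There are at most $3^px^p/K_p\le n/4$ addresses, so we can use the simple version. Here $N=\Theta(nx)$.

In all three cases $W\le n^2$, so $\theta(U)\le n^3$. Also $N=O(nd^{1/p}\log n)$. Suppose that an algorithm uses $S\le c'N$ bits for a small constant $c'$.

Draw the stream of Lemma~\ref{lem:spine}, and follow it by a stream from $\cL_{\theta(U)}$ on new vertices. The latter is held by one new party. Join the two graphs by a bridge of weight $1$. The combined stream meets the size bounds of the theorem, and its MST weight is at least the \emph{fixed} threshold $C+1$ exactly when $b=1$.

Let $\Pi$ be the transcript without the final message of the new party. Let $Q_{b,1}$ be the law of $(U,\Pi)$ in this experiment. Let $Q_{b,0}$ be its law when $\cL_{\theta(U)}$ is replaced by $\cL_0$. We compare these laws in two steps.
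\begin{itemize}
\item A stream from $\cL_0$ is independent of everything else. Once it is fixed, the other parties can compute the new party's messages themselves. Lemma~\ref{lem:spine} gives $\tv{Q_{1,0}}{Q_{0,0}}=O(\sqrt{c'})$.
\item Once $U$ and the first stream are fixed, $\Pi$ is determined by the first $p-1$ messages of the new party. Lemma~\ref{lem:lock} gives $\tv{Q_{0,1}}{Q_{0,0}}=o(1)$.
\end{itemize}
Lemma~\ref{lem:cut}(1) and the triangle inequality now give $\tv{Q_{1,1}}{Q_{0,1}}=O(\sqrt{c'})+o(1)$. These two laws differ only through the block of $B_p$. By Lemma~\ref{lem:cut}(2), the bound persists when the final message is added. For small $c'$ and large $n$ it is below $1/3$, so the algorithm cannot be correct.\qed

\subsection{Proof of Lemma~\ref{lem:spine}}

Put $\delta=\sqrt{S/N}$. For $r\in[p]$, let $\Pi_r$ be the transcript up to and including the message of $B_r$ in round $r$. It has $O(S)$ bits. We define experiments in which some labels are \emph{hidden} and the rest are public.

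\paragraph{Masking.} Give every gadget and every cell an independent fair coin. Define two operations recursively.
\begin{itemize}
\item To \emph{mask a gadget}: if it is terminal or its coin is heads, hide its spine. Otherwise mask each of its left steps.
\item To \emph{mask a left step}: if the coin of its cell is heads, hide the cutoff of that cell. Otherwise, if the cutoff is $1$, mask every child of the cell.
\end{itemize}

\paragraph{Background copies.} A \emph{background copy} has a uniform \emph{type} $r\in[p]$. Start at its level-$0$ gadget. For $\ell=0,\dots,r-2$, choose $i_\ell\in[K_\ell]$ and $s_\ell\in[w_\ell]$ uniformly, plant $(s_\ell,1)$ at step $i_\ell$, and move to child $s_\ell$ of the cell of that step. The gadget reached, of level $r-1$, is the \emph{anchor}. The anchor and all other unplanted gadgets are null. Mask every left step of the anchor.

\paragraph{The distinguished copy.} Fix a \emph{stage} $r\in[p]$ and parameters $\alpha\in\{0,1\}$, $t$, and $b\in\{0,1\}$. Here $t\in[w_r]\cup\{\infty\}$ if $r<p$, and $t=\infty$ if $r=p$.

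Choose a uniform copy $j$, and let all other copies be independent background copies. Choose uniform $i_\ell\in[K_\ell]$ for $\ell\le r$ and $s_\ell\in[w_\ell]$ for $\ell<r$. Let $g_0$ be the level-$0$ gadget of copy $j$. Let $g_{\ell+1}$ be child $s_\ell$ of the cell of step $i_\ell$ in $g_\ell$. At step $i_\ell$ of $g_\ell$, plant
\[
\begin{cases}
(s_\ell,1)&\text{if }\ell\le r-2,\text{ or if }\ell=r-1\text{ and }\alpha=1,\\
(1,0)&\text{if }\ell=r-1\text{ and }\alpha=0,\\
(t,b)&\text{if }\ell=r.
\end{cases}
\]
All other gadgets are null. In each $g_\ell$, hide the spine from bit $i_\ell$ onward. If $g_\ell$ is not terminal, also hide the planted cutoff and mask the left steps before step $i_\ell$. If $\ell<r$, also mask the children $s>s_\ell$ of the planted cell.

The \emph{view} $U$ consists of $j$, the types, all indices $i_\ell$ and $s_\ell$ in all copies, the coins consulted while masking, and all labels that are not hidden. Let $Q_r(\alpha;t,b)$ be the law of $(U,\Pi_r)$.

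\begin{claim}\label{clm:product}
At a fixed stage $r$, the law of $U$ does not depend on $(\alpha,t,b)$, and the blocks are independent given $U$. The parameter $\alpha$ affects only the conditional laws of the blocks of $A_{r-1}$ and $B_{r-1}$. The parameter $t$ affects only that of $A_r$, and $b$ only that of $B_r$.
\end{claim}
\begin{proof}
Every decision about hiding uses only public data. All public labels can be generated before the planted steps of copy $j$ are written. This proves the first assertion.

Given $U$, the hidden labels are of four kinds:
\begin{itemize}
\item a spine of a gadget whose cutoffs are all public;
\item a cutoff at a public left step, which has law $\rho$;
\item a planted cutoff;
\item a spine suffix, which starts with the planted bit and continues by the null rule through cells with public cutoffs.
\end{itemize}
These are mutually independent, and the parameters enter only through the planted cutoffs and bits.

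Consider a gadget that contains a hidden label. For all possible values of the hidden labels, each ancestor of this gadget reaches it through a spine cell and through a child that is at least the cell's cutoff. So no party of a smaller level deletes anything below it. Also, a hidden cutoff belongs to a spine cell, below which the corresponding party $B_\ell$ deletes nothing. Parties earlier in the stream use only deeper labels. Hence a hidden cutoff of level $\ell$ affects only the block of $A_\ell$, and a hidden spine or suffix of level $\ell$ affects only that of $B_\ell$.
\end{proof}

When $\alpha=0$, the gadget $g_r$ is just one of many similar gadgets. The next claim exploits this.

\begin{claim}\label{clm:sites}
For every $r\in[p]$,
\begin{equation}\label{eq:bit}
\tv{Q_r(0;\infty,1)}{Q_r(0;\infty,0)}=O(\delta).
\end{equation}
For $r<p$, both for $t=1$ and on average over a uniform $t\in[w_r]$,
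\begin{equation}\label{eq:cutoff}
\tv{Q_r(0;t,0)}{Q_r(0;\infty,0)}=O(\delta).
\end{equation}
\end{claim}
\begin{proof}
Consider the experiment in which all $k$ copies are background copies. A \emph{site} is a tuple
\[
\xi=(j,i',s,i)\in[k]\times[K_{r-1}]\times[w_{r-1}]\times[K_r].
\]
There are at least $N$ sites. Call $\xi$ \emph{eligible} if copy $j$ has type $r$, step $i'$ of its anchor is $(1,0)$, and the coin of that step's cell is tails. In that case let $g_\xi$ be child $s$ of this cell. Note that $g_\xi$ is masked.

We define \emph{active} sites and variables $Z_\xi$ in two ways.
\begin{itemize}
\item For~\eqref{eq:bit}, an eligible site is active if the spine of $g_\xi$ is hidden. Then $Z_\xi$ is bit $i$ of that spine.
\item For~\eqref{eq:cutoff}, an eligible site is active if the coin of $g_\xi$ is tails, its step $i$ is a left step, and the coin of that step's cell is heads. Then $Z_\xi$ is the cutoff of that cell.
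\end{itemize}
In either case, all sites are active with the same probability, which is $\Omega(1)$.

Order the sites by increasing $j$, then decreasing $i'$, then increasing $s$. Break ties by increasing $i$ in the first case and by decreasing $i$ in the second. Let $R$ be the whole outcome of the experiment, including all coins, except for the values $Z_\xi$ at active sites. It determines which sites are active. Let $R_\xi$ consist of $R$ and the values at the active sites before $\xi$. The chain rule gives
\[
\sum_\xi\Pr[\xi\text{ active}]\cdot\I(Z_\xi;\Pi_r\mid R_\xi,\ \xi\text{ active})=O(S).
\]
So if $\xi$ is uniform and we condition on its being active, then
\begin{equation}\label{eq:info}
\I(Z_\xi;\Pi_r\mid\xi,R_\xi)=O(\delta^2).
\end{equation}

In the first case, condition further on the cutoff of step $i$ of $g_\xi$ being $\infty$. This event is determined by $(\xi,R_\xi)$ and has probability at least $1/2$, so~\eqref{eq:info} still holds. Now $Z_\xi$ is a uniform bit, independent of $(\xi,R_\xi)$. In the second case, $Z_\xi$ has law $\rho$ and is independent of $(\xi,R_\xi)$.

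Let $M_z$ be the law of $(\xi,R_\xi,\Pi_r)$ given $Z_\xi=z$. By Fact~\ref{fact:pinsker}, the distance from $M_z$ to the mixture of all the $M_z$ is $O(\delta)$ on average over $z\sim Z_\xi$. In the first case this gives $\tv{M_1}{M_0}=O(\delta)$. In the second case, \eqref{eq:rho} gives $\tv{M_t}{M_\infty}=O(\delta)$, both for $t=1$ and on average over uniform $t$.

We finally relate $M_z$ to the stage-$r$ experiment. Given $Z_\xi=z$, the labels are distributed as in that experiment with $\alpha=0$, distinguished copy $j$, and $(i_{r-1},s_{r-1},i_r)=(i',s,i)$. The step planted in $g_r$ is $(\infty,z)$ in the first case and $(z,0)$ in the second.

Form the view $U$ using the same coins. The only coins we conditioned on belong to the two planted cells of levels $r-1$ and $r$ and to $g_r$, and $U$ consults none of them. Moreover, $U$ hides $Z_\xi$ and every later active value:
\begin{itemize}
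\item other copies are masked exactly as before;
\item in copy $j$, the anchor's left steps before $i'$ are masked;
\item the children after $s$ of the cell of step $i'$ are masked;
\item in $g_r$, the spine is hidden from bit $i$ onward, the planted cutoff is hidden, and the earlier left steps are masked.
\end{itemize}
Thus $U$ is a function of $(\xi,R_\xi)$. Data processing gives~\eqref{eq:bit} and~\eqref{eq:cutoff}.
\end{proof}

It remains to show that $\alpha$ is not noticed in time.

\begin{claim}\label{clm:alpha}
For every $r\in[p]$, we have $\tv{Q_r(1;\infty,0)}{Q_r(0;\infty,0)}=O(\delta)$.
\end{claim}
\begin{proof}
We use induction on $r$. For $r=1$ the distance is zero, because neither $A_0$ nor $B_0$ speaks in $\Pi_1$.

Suppose the claim holds for some $r<p$. By Claim~\ref{clm:product}, we may apply Lemma~\ref{lem:cut}(1) with default parameters $(0;\infty,0)$ and the three sets $\{A_{r-1},B_{r-1}\}$, $\{A_r\}$, and $\{B_r\}$. Together with the induction hypothesis and Claim~\ref{clm:sites}, it gives
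\[
\tv{Q_r(1;t,b)}{Q_r(0;\infty,0)}=O(\delta)
\]
for both values of $b$, both for $t=1$ and on average over uniform $t$. Hence, for a uniform $s_r\in[w_r]$,
\[
\E_{s_r}\tv{Q_r(1;s_r,1)}{Q_r(1;1,0)}=O(\delta).
\]
These two experiments differ only in the blocks of $A_r$ and $B_r$. Neither party speaks between the ends of $\Pi_r$ and $\Pi_{r+1}$. By Lemma~\ref{lem:cut}(2), the bound also holds with $\Pi_{r+1}$ in place of $\Pi_r$.

At stage $r$, all children of the planted cell of $g_r$ are public null gadgets. Add $s_r$ and a uniform $i_{r+1}$ to the view. Condition on step $i_{r+1}$ of child $s_r$ being $(\infty,0)$. This event is determined by the view, and it has the same probability, at least $1/4$, in both experiments. So the distance grows by a factor of at most $4$.

Now hide the additional labels prescribed at stage $r+1$, using fresh coins. This cannot increase the distance, and the resulting laws are $Q_{r+1}(1;\infty,0)$ and $Q_{r+1}(0;\infty,0)$.
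\end{proof}

We can now prove Lemma~\ref{lem:spine}. Use the stage-$p$ experiments with parameters $(1;\infty,b)$. The first item is Claim~\ref{clm:product}.

For the third item, combine~\eqref{eq:bit}, Claim~\ref{clm:alpha}, and Lemma~\ref{lem:cut}(1). With the triangle inequality, they give
\[
\tv{Q_p(1;\infty,1)}{Q_p(1;\infty,0)}=O(\delta).
\]
Party $B_p$ does not speak after $\Pi_p$, so Lemma~\ref{lem:cut}(2) extends this to the whole transcript.

For the second item, apply Fact~\ref{fact:min}. The lightest edge of a background copy lies below the last spine cell of its anchor. The anchor's spine is public and nothing below that cell is hidden, so $U$ determines the weight of this edge. The lightest edge of copy $j$ is the edge of $g_p$. The view determines its address and the prefix $y_{<i_p}$ of its spine, and the next spine bit is $b$. Let $\theta(U)$ be the MST weight that would result if the spine of $g_p$ were $y_{<i_p}10\cdots0$. The actual MST weight is at least $\theta(U)$ exactly when $b=1$.\qed

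\appendix

\section{Basic Tools From Information Theory}\label{sec:info}

The following facts are standard; see~\cite{CT06}.

\begin{fact}
KL-divergence and mutual information are nonnegative and satisfy the chain rule. Applying a common, possibly randomized, map cannot increase KL-divergence or total variation distance. If $\Pi$ takes at most $2^s$ values given $R$, then $\I(X;\Pi\mid R)\le s$. If $\nu$ is $\mu$ conditioned on an event $E$, then $\kl\nu\mu=\log(1/\mu(E))$.
\end{fact}

\begin{fact}[Pinsker's inequality]\label{fact:pinsker}
We have $\tv PQ^2\le\frac12\kl PQ$. In particular, if $Z$ is independent of $R$, then
\[
\E_{z\sim Z}\tv{\mathrm{law}(R,\Pi\mid Z=z)}{\mathrm{law}(R,\Pi)}\le\sqrt{\I(Z;\Pi\mid R)}.
\]
\end{fact}

\section{The Matching Upper Bound}\label{sec:upper}

\begin{theorem}
Let $n\le m\le n^2$ and $p\ge1$. On simple or multigraph streams with polynomial weights and at most $m$ final edges, a minimum spanning forest can be found with high probability in $p$ passes and $O(n(m/n)^{1/p}\log n)$ bits.
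\end{theorem}
\begin{proof}
We may assume $p\le\lceil\log n\rceil$. Order all possible weighted edges by weight, breaking ties in a fixed way. An edge is \emph{light} for a forest $F$ if its endpoints are not connected by earlier edges of $F$. Put $w=(m/n)^{1/p}$, $q_r=w^{r-p}$, and $F_0=\emptyset$.

In pass $r$, sample each possible weighted edge independently with probability $q_r$. Recover the edges of the final graph that are sampled and light for $F_{r-1}$. Let $F_r$ be the minimum spanning forest of these edges together with $F_{r-1}$. If all recoveries succeed, $F_r$ is the minimum spanning forest of all final edges sampled so far. Since $q_p=1$, the forest $F_p$ is the answer.

For the recovery, give the possible edges distinct nonzero identifiers in a prime field of polynomial size. Maintain the first $2s$ power sums of the identifiers of the present edges that are sampled and light, where $s=\lceil8nw\rceil$. By the invertibility of Vandermonde matrices, these sums determine any set of at most $s$ edges. They and the forest take $O(nw\log n)$ bits.

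We bound the number of light edges as in~\cite{KKT95}. Let $F_r$ denote the forest defined by the first $r$ samples. Scan the final edges in order, revealing whether each belongs to one of these samples. Whether an edge is light for $F_r$ is known before its own status is revealed. Each light edge joins $F_r$ with probability at least $q_r$, and fewer than $n$ edges join. By a Chernoff bound, there are at most $4n/q_r$ light edges, except with probability $e^{-\Omega(n)}$. For $r=0$ there are at most $m=n/q_0$.

The next pass therefore samples at most $4nw$ light edges in expectation, and at most $s$ except with probability $e^{-\Omega(n)}$. A union bound over the passes proves correctness.

The outcome depends only on the random string and the final graph, and there are $2^{O(n^2\log n)}$ final graphs. By Newman's argument~\cite{New91}, the string can be drawn from a fixed list of polynomial size, with error at most $1/n$. Only its index has to be stored, because computation within an update is free in this model.
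\end{proof}

\end{document}
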